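\documentclass[12pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator\Li{Li}

\begin{document}
\title{The sequence of phase diagrams of ultra quantum liquids from the $1/N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Son, Stephanov, and Yee proposed that the phase diagram of a helium-like Bose fluid changes its topology three times, at nuclear masses $m_1>m_2>m_3$, as the nucleus is made lighter. Only $m_3$ could be computed. The diagram expected between $m_2$ and $m_1$, with a tricritical point, a liquid-gas critical point, and a triple point, was inferred from a phenomenological model, and simulations have not resolved it. We derive the entire sequence from the interatomic interaction for atoms with a large number $N$ of nuclear spin states. All three changes then occur while the fluid is dilute. To leading order $m_1$ and $m_2$ coincide, at the mass where the scattering length is $-\zeta(3/2)D^{1/4}/(4\pi\sqrt N)$, with $D$ the three-body scattering hypervolume. Fluctuations separate them in the proposed order, and the ratio $(m_1-m_2)/(m_2-m_3)\simeq 3(12-\pi^2)(3-2\ln3)/(8N)$ does not depend on the potential. For every $N$, including spinless atoms, we also find the leading effect of fluctuations on the shape of the coexistence curve near $m_3$.
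\end{abstract}
\maketitle

\section{Introduction}

In $^4$He the line of continuous superfluid transitions, or $\lambda$ line, meets the liquid-gas coexistence line well below the critical temperature. A lighter atom would be more weakly bound, and the two transitions would move toward each other. To study what happens then, one can keep the interatomic potential fixed, for example in the Lennard-Jones form
\begin{equation}
V(r)=4\epsilon\left[(\sigma/r)^{12}-(\sigma/r)^6\right],
\end{equation}
and lower the mass $m$, which raises the de Boer parameter $\Lambda=\hbar/(\sigma\sqrt{m\epsilon})$. Son, Stephanov, and Yee~\cite{SSY} argued that such an ``ultra quantum liquid'' most likely passes through four types of phase diagram.
\begin{itemize}
\item Type I, $m>m_1$. As in $^4$He, there is a critical point in the normal fluid, and the $\lambda$ line stops at a critical end point on the coexistence line.
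\item Type II, $m_2<m<m_1$. The superfluid transition turns first order at a tricritical point. The critical point is still present, and superfluid, normal liquid, and gas meet at a triple point.
\item Type III, $m_3<m<m_2$. Only the tricritical point is left.
\item Type IV, $m<m_3$. There is no self-bound liquid, and the superfluid transition is continuous everywhere.
\end{itemize}

The mass $m_3$ is where the scattering length $a$ has its last zero~\cite{Zwerger,Mestrom}. Reference~\cite{SSY} gives the leading-order phase diagram near this point, and trapped systems in the same regime were studied in Ref.~\cite{Hu}. The rest of the sequence was inferred from a Landau model with adjustable coefficients, which cannot determine $m_1$ or $m_2$. The path-integral simulations of Kora \emph{et al.}~\cite{Kora} later found type I at $m=3$~u and type III at $m=2$~u. They did not find type II, and concluded that if it occurs, it involves a tiny part of the $\lambda$ line and very specific masses.

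The obstacle to a calculation is that for spinless atoms the fluid near $m_1$ and $m_2$ is strongly coupled. In this paper we remove the obstacle by giving the hypothetical nucleus an integer spin $I$, so that each atom has $N=2I+1$ states. The potential is unchanged and does not act on the spin. Bose condensation then requires an $N$ times higher phase-space density, and for large $N$ the whole sequence takes place in a dilute fluid.

We show that for large but finite $N$ the four types occur in the order listed, and that
\begin{align}
a(m_1),\ a(m_2)&=-\frac{\zeta(\frac32)}{4\pi}\,\frac{D^{1/4}}{\sqrt N}\left[1+O(N^{-1/2})\right],\label{main1}\\
\frac{m_1-m_2}{m_2-m_3}&=\frac{3(12-\pi^2)(3-2\ln3)}{8N}\left[1+O(N^{-1/2})\right].\label{main2}
\end{align}
Here $D$ is the three-body scattering hypervolume~\cite{Tan} at $a=0$. The right-hand side of Eq.~(\ref{main2}) is about $0.641/N$. The derivation is a systematic expansion in effective field theory, with no adjustable parameters. It does not settle whether type II occurs at $N=1$.

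We use the same input as Ref.~\cite{SSY}: at $m_3$ the hypervolume is positive, there are no few-body bound states or resonances, and the zero-temperature liquid unbinds continuously. For the Lennard-Jones potential this is supported by Refs.~\cite{Zwerger,Mestrom,Kora}. The ground state is spatially symmetric, so its energy does not depend on $N$. For $N>1$ the condensate also selects a spin direction, but we continue to call it a superfluid.

Two ingredients are known from other settings. Our leading-order equation of state has the mean-field form used for $\alpha$-particle and pion matter~\cite{Satarov,Kuznietsov}, where coexistence was found to end either in the normal phase or on the condensation line. The boundary between these cases corresponds to the Bardeen-Moshe-Bander point of three-dimensional $\phi^6$ theory with infinitely many components~\cite{BMB,DKN,AR}. The logarithm that appears at the next order is the running of the $\phi^6$ coupling~\cite{Townsend,Pisarski}, which was shown in Ref.~\cite{Omid} to destabilize the massive phase at that point. What we add is a limit in which these ingredients describe the atomic fluid, and the phase diagram that results when the logarithm competes with a stabilizing term supplied by Bose statistics.

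\section{The dilute fluid at leading order}

\subsection{Effective theory and its saddle point}

We set $\hbar=m=k_B=1$ and write $\lambda_T=\sqrt{2\pi/T}$. At low density the $N$-component field $\psi$ has the Euclidean Lagrangian
\begin{equation}
\mathcal L=\psi^\dagger\Big(\partial_\tau-\frac{\nabla^2}2-\mu\Big)\psi+U(\psi^\dagger\psi),\qquad
U(n)=\frac g2n^2+\frac G6n^3 .\label{L}
\end{equation}
Contact interactions without gradients act only on spatially symmetric states. Hence $g=4\pi a$ and $G=D$, as for spinless atoms. All other interactions are examined in Appendix~\ref{app:ops}.

We introduce the density $n$ and a Lagrange multiplier $\Sigma$ by replacing $U(\psi^\dagger\psi)$ with $U(n)+\Sigma(\psi^\dagger\psi-n)$, and integrate over $\psi$. In terms of
\begin{equation}
x=\frac{n\lambda_T^3}{N},\qquad A=-\frac{2Na}{\lambda_T},\qquad B=\frac{N^2D}{2\pi\lambda_T^4},\label{AB}
\end{equation}
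the action is proportional to $N$. At fixed $A$ and $B$, the expansion about its saddle point is therefore an expansion in $1/N$. In this limit $|a|/\sigma$, $\sigma/\lambda_T$, and $n\sigma^3$ are all of order $N^{-1/2}$, so the fluid is dilute.

At the saddle point the free energy density $f$ is that of an ideal Bose gas plus $U(n)$. For $F=f\lambda_T^3/(NT)$ this gives
\begin{equation}
F'(x)=\frac\mu T=-\alpha(x)-Ax+\frac B2x^2 .\label{eos}
\end{equation}
Let $L_\nu=\Li_\nu(e^{-\alpha})$ and $x_B=\zeta(\frac32)$. In the normal phase, $x<x_B$, the function $\alpha(x)$ is defined by $x=L_{3/2}$. In the superfluid, $x>x_B$, it vanishes. The $\lambda$ line is $n=n_B(T)\equiv Nx_B/\lambda_T^3$. Since $dL_\nu/d\alpha=-L_{\nu-1}$, in the normal phase
\begin{equation}
\alpha'(x)=-\frac1{L_{1/2}},\qquad \alpha''(x)=\frac{L_{-1/2}}{L_{1/2}^3}.\label{alpha2}
\end{equation}
For $a>0$ we have $F''>0$ at all densities, and the diagram is of type IV. From now on $a<0$.

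\subsection{The coexistence region}
\label{sec:coex}

A homogeneous state is stable if the tangent to $f(n)$ at its density lies below the graph. The remaining densities form coexistence intervals, each of which contains points with $f''<0$.

We will use the following observation twice. Suppose that raising $T$ adds a convex function to $f$. A stable density then stays stable on heating, so coexistence intervals can only grow on cooling. An interval cannot appear with finite length, because a graph that rises above one of its chords still does so at slightly higher $T$. Thus every interval opens from a stable point at which $f''$ has a local minimum equal to zero.

The observation applies to Eq.~(\ref{eos}), for which
\begin{equation}
\frac{\partial^2f}{\partial n^2}=g+Gn+\theta(n_B-n)\,\frac Tn\,\frac{L_{3/2}}{L_{1/2}} .
\end{equation}
At fixed $n$, $\alpha$ grows with $T$. The ratio $L_{3/2}/L_{1/2}$ grows with $\alpha$, because $L_{3/2}L_{-1/2}\ge L_{1/2}^2$ by the Cauchy-Schwarz inequality. So $\partial^2f/\partial n^2$ never decreases on heating.

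We prove in Appendix~\ref{app:poly} that $\alpha''(x)$ decreases strictly, from $+\infty$ at $x=0$ to
\begin{equation}
B_*=\frac1{2\pi}
\end{equation}
as $x\to x_B$. It follows that $F'''=B-\alpha''$ is nondecreasing for all $x$, and that the continuous function $F''$ is convex. It can be negative on only one interval, so there is at most one coexistence interval. In particular, there is no triple point at leading order.

\subsection{Merging of the critical point with the $\lambda$ line}

Coexistence ends at the temperature where the minimum of $F''$ is zero. For $B\le B_*$ this minimum is at the kink $x=x_B$, and for $B>B_*$ it lies in the normal phase. The value at the kink is
\begin{equation}
t\equiv F''(x_B)=Bx_B-A .
\end{equation}
It changes sign at the temperature $T_{\rm tri}$ defined by $n_B(T_{\rm tri})=|g|/G$. From Eq.~(\ref{AB}),
\begin{equation}
\frac{B(T_{\rm tri})}{B_*}=\left(\frac{T_{\rm tri}}{T_*}\right)^2=\left(\frac a{a_*}\right)^{4/3},\qquad
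a_*=-\frac{x_BD^{1/4}}{4\pi\sqrt N},\qquad T_*=\frac{2\pi}{N\sqrt D}.\label{star}
\end{equation}

If $|a|<|a_*|$, coexistence ends on the $\lambda$ line at $T_{\rm tri}$. At lower temperatures $t<0$, so $x_B$ lies inside the coexistence interval and a normal gas coexists with a superfluid. This is type III.

If $|a|>|a_*|$, the minimum of $F''$ is still negative at $T_{\rm tri}$. Coexistence ends at a higher temperature $T_c$, at a critical point in the normal phase. The conditions $F''=F'''=0$ locate it parametrically:
\begin{equation}
B=\frac{L_{-1/2}}{L_{1/2}^3},\qquad A=BL_{3/2}+\frac1{L_{1/2}},\qquad 0<\alpha<\infty .\label{cp}
\end{equation}
The density of the coexisting liquid does not increase with $T$, whereas $n_B$ increases. The liquid density exceeds $n_B$ at $T=0$ and is below it at $T_c$, so the two cross exactly once. The crossing is a critical end point, and the diagram is of type I.

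As $\alpha\to0$, Eq.~(\ref{cp}) gives $a\to a_*$ and $T_c\to T_*$, and the critical point reaches the $\lambda$ line. At leading order, then, type I turns directly into type III. This is the scenario that Ref.~\cite{SSY} excludes for spinless atoms. We now show that it does not survive at finite $N$.

\section{Fluctuations and the intermediate phase diagram}

\subsection{The sum of ring diagrams}

Let $s=x_B-x$, which is positive in the normal phase. There $s=2\sqrt{\pi\alpha}+\zeta(\frac12)\alpha+O(\alpha^2)$, with $\zeta(\frac12)\approx-1.460$, so that
\begin{equation}
\alpha=\frac{s^2}{4\pi}+\frac{|\zeta(\frac12)|}{8\pi^2}s^3+O(s^4).
\end{equation}
Up to a constant, the leading-order grand potential $\Omega=F-\mu x/T$ is
\begin{equation}
\Omega_0(s)=hs+\frac t2s^2-\frac B6s^3+\theta(s)\left[\frac{B_*}6s^3+cs^4+O(s^5)\right],\qquad
c=\frac{|\zeta(\frac12)|}{32\pi^2},\label{Omega0}
\end{equation}
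where $h=\mu/T+Ax_B-Bx_B^2/2$. At the merging point $h=t=0$ and $B=B_*$, and every term below $s^4$ vanishes on the normal side. A small correction can therefore change the topology here. At all other densities $F''>0$, so only small $s$ needs to be reconsidered.

The Gaussian integral over $n$ and $\Sigma$ adds to $f$ the ring sum
\begin{equation}
f_1=\frac T2\sum_\omega\int\!\frac{d^3q}{(2\pi)^3}\,\ln\left[1+U''(n)\chi(q,\omega)\right],
\end{equation}
where $\chi$ is the density response of the ideal gas. Nonzero Matsubara frequencies and momenta of order $1/\lambda_T$ only shift the coefficients in Eq.~(\ref{Omega0}) and the origin of $s$ (Appendix~\ref{app:loops}). From here on $h$, $t$, $B$, and $s$ include these shifts, also inside the loop.

For $\omega=0$ and $q\ll1/\lambda_T$ in the normal phase,
\begin{equation}
\chi=4NT\!\int\!\frac{d^3k}{(2\pi)^3}\frac1{(k^2+\kappa^2)[(\bm k+\bm q)^2+\kappa^2]}
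=\frac{NT}{\pi q}\arctan\frac q{2\kappa},
\end{equation}
with $\kappa=\sqrt{2T\alpha}\simeq s/\lambda_T$. The vertex is $U''=2\pi\lambda_Tv/N$, where $v=t-Bs$. With $p=q\lambda_T$, the correction to $\Omega$ becomes
\begin{equation}
\Omega_1=\frac1{4\pi^2N}\int\! dp\,p^2\ln\left[1+\frac{4\pi v}p\arctan\frac p{2s}\right].\label{ring}
\end{equation}
For $p\gg s,|v|$ the logarithm has the expansion
\begin{equation}
\frac{2\pi^2v}p-\frac{8\pi vs+2\pi^4v^2}{p^2}+\frac{16\pi^3v^2s+\frac83\pi^6v^3}{p^3}+O(p^{-4}).\label{largep}
\end{equation}
In the superfluid, $\chi=NT/(2q)+4(n-n_B)/q^2$. This gives $U''\chi=2\pi^2v/p-8\pi vs/p^2$ and the same three terms. The first two are thus power divergences common to both phases. They belong to the shifts just mentioned, and vanish in dimensional regularization.

The third term produces a logarithm from the range $s\ll p\ll1$. We will need $s\sim N^{-1}$, $t\sim N^{-2}$, and $B\simeq B_*$, so we may put $v=-s/(2\pi)$. The numerator is then $(4\pi-\pi^3/3)s^3$, and for $s>0$
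\begin{equation}
\Omega(s)=hs+\frac t2s^2-\frac{B-B_*}6s^3+\frac bNs^3\ln\frac1s+cs^4,\qquad b=\frac{12-\pi^2}{12\pi}.\label{Omega}
\end{equation}
The rest of the integral is a constant times $s^3/N$, which we have absorbed into $B$. Both $b$ and $c$ are positive.

Keeping $B$ arbitrary in Eq.~(\ref{largep}), one can express the logarithm as a running coupling,
\begin{equation}
\frac{dB}{d\ln(1/s)}=-\frac{24\pi}NB^2\left(1-\frac{\pi^3}6B\right).\label{rg}
\end{equation}
This provides a check. For $\eta=32\pi^3B$ and $2N$ real components, Eq.~(\ref{rg}) is the known beta function $3\eta^2(1-\eta/192)/(4\pi^2N)$~\cite{Pisarski,Omid}, and $B_*$ is the Bardeen-Moshe-Bander value $\eta=16\pi^2$.

\subsection{Scaling form of the potential}

The last two terms of Eq.~(\ref{Omega}) balance when $s$ is of order
\begin{equation}
s_1=\frac b{cN}\approx\frac{12.2}N .\label{s1}
\end{equation}
Setting $s=s_1w$ and $\Omega=cs_1^4\Phi$, we obtain for $w>0$
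\begin{equation}
\Phi(w)=\hat hw+\frac{\hat t}2w^2+w^3(w-\ln w-\gamma),\label{Phi}
\end{equation}
where
\begin{equation}
\hat h=\frac h{cs_1^3},\qquad \hat t=\frac t{cs_1^2},\qquad \gamma=\frac{N(B-B_*)}{6b}+\ln s_1 .\label{scaled}
\end{equation}

On the superfluid side the cubic term is not cancelled, and
\begin{equation}
\Phi(w)\simeq\hat hw+\frac{\hat t}2w^2+\frac{N|w|^3}{12-\pi^2},\qquad w<0 .
\end{equation}
A superfluid minimum therefore has both $w$ and $\Phi$ at most of order $N^{-1/2}$. To this accuracy we can minimize Eq.~(\ref{Phi}) over $w\ge0$, and identify the boundary minimum $w=0$, $\Phi=0$ with the superfluid.

At fixed mass $A\propto T^{1/2}$ and $B\propto T^2$, so near the merging point
\begin{equation}
t\simeq\frac{3x_B}{4\pi}\,\frac{T-T_{\rm tri}}{T_*}.\label{tT}
\end{equation}
A change of order one in $\hat t$ changes $T$ by a fraction of order $N^{-2}$, and $\gamma$ only by $O(1/N)$. Thus $\hat t$ and $\hat h$ serve as the temperature and the chemical potential, while $\gamma$ is an increasing function of the mass alone.

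Raising $\hat t$ adds a convex function to $\Phi$, so the observation of Sec.~\ref{sec:coex} applies. We have to find the local minima of $\Phi''$ and decide whether each is stable when $\Phi''$ vanishes there. The derivatives are
\begin{align}
\Phi'&=\hat h+\hat tw+4w^3-w^2(3\ln w+3\gamma+1),\\
\Phi''&=\hat t+12w^2-w(6\ln w+6\gamma+5),\\
\Phi'''&=24w-6\ln w-6\gamma-11 .
\end{align}
The function $\Phi'''$ is convex, diverges to $+\infty$ at both ends, and is smallest at $w=\frac14$. Hence $\Phi''$ has a local minimum at $w=0$ and at most one other, at some $w_c>\frac14$.

\subsection{Emergence of the tricritical point}

The minimum at $w=0$ is the tricritical point, $\hat h=\hat t=0$. There
\begin{equation}
\Phi=w^3(w-\ln w-\gamma).
\end{equation}
This is positive at small $w$ for every $\gamma$, so the point is always locally stable. That conclusion rests on the sign of $b$, that is, on $\pi^2<12$. It persists at exponentially small $s$, since Eq.~(\ref{rg}) continues to drive $B$ toward zero.

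The point is globally stable if $\Phi>0$ for all $w>0$. The smallest value of $w-\ln w$ is $1$, so the tricritical point belongs to the phase diagram when
\begin{equation}
\gamma<\gamma_1=1 .\label{g1}
\end{equation}

\subsection{Loss of the liquid-gas critical point}

The minimum at $w_c$ is the liquid-gas critical point. Solving $\Phi'''=0$, $\Phi''=0$, and $\Phi'=0$ in turn gives
\begin{equation}
\gamma=4w_c-\ln w_c-\frac{11}6,\qquad \hat t_c=12w_c^2-6w_c,\qquad \hat h_c=\frac32w_c^2-4w_c^3 .\label{wc}
\end{equation}
For $w_c>\frac14$, $\gamma$ increases with $w_c$.

At these values of $\hat t$ and $\hat h$, $\Phi''$ can be negative only on an interval adjacent to $w=0$. The only minimum that can compete with $w_c$ is therefore the superfluid, with $\Phi=0$. Substituting Eq.~(\ref{wc}) into Eq.~(\ref{Phi}), we find
\begin{equation}
\Phi(w_c)=w_c^3\left(\frac13-w_c\right).
\end{equation}
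The critical point is stable if $w_c>\frac13$, which means
\begin{equation}
\gamma>\gamma_2=\ln3-\frac12\approx0.599 .\label{g2}
\end{equation}

\subsection{The window of masses}

Since $\gamma_2<\gamma_1$, there are three cases. In each we cool from large $\hat t$, where $\Phi$ is convex, toward $\hat t\to-\infty$, where every $w>0$ becomes unstable.
\begin{itemize}
\item For $\gamma>\gamma_1$, one coexistence interval opens, at $w_c$. It reaches $w=0$ at $\hat t=2\max_w[w(\gamma+\ln w-w)]$, which is positive. This is a critical end point, and the diagram is of type I.
\item For $\gamma_2<\gamma<\gamma_1$, two intervals open. The one at $w=0$ separates the superfluid from the normal liquid, and the one at $w_c$ separates the normal liquid from the gas. No third interval can open, so they grow until they touch. This is a triple point, and the diagram is of type II.
\item For $\gamma<\gamma_2$, only the interval at $w=0$ opens, and the diagram is of type III.
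\end{itemize}
For $|\gamma|\gg1$ the logarithm is a small correction, and these results join the leading-order diagrams found above. Together with type IV at $a>0$, this establishes the full sequence. Both thresholds lie at $B\simeq B_*$, so Eq.~(\ref{star}) gives Eq.~(\ref{main1}).

To find the width of the window, we differentiate Eq.~(\ref{scaled}) using $B\propto|a|^{4/3}$:
\begin{equation}
\frac{d\gamma}{d\ln|a|}=\frac N{6b}\cdot\frac43B_*=\frac{4N}{3(12-\pi^2)} .
\end{equation}
Near its zero, $|a|$ is proportional to $m-m_3$. Therefore
\begin{equation}
\frac{m_1-m_2}{m_2-m_3}\simeq\frac{3(12-\pi^2)}{4N}\,(\gamma_1-\gamma_2),\qquad \gamma_1-\gamma_2=\frac32-\ln3 ,
\end{equation}
which is Eq.~(\ref{main2}).

The features that distinguish type II are also narrow in temperature. Equations~(\ref{scaled}) and (\ref{tT}) give $(T-T_{\rm tri})/T_*\approx1.11\,\hat t/N^2$. The first-order line between the two liquids has zero length at $m_1$. At $m_2$ it extends from $\hat t=0$ to $\hat t_c=-\frac23$, a temperature range of about $0.74\,T_*/N^2$.

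\section{The approach to unbinding}

\subsection{Shape of the coexistence curve at large $N$}

Between $m_3$ and $m_2$ the topology is fixed, but the coexistence curve changes its shape. We describe it near $T_{\rm tri}$ by the ratio
\begin{equation}
R=\frac{n_B-n_{\rm gas}}{n_{\rm liq}-n_B}.
\end{equation}
The leading-order theory of Ref.~\cite{SSY} has $R=0$, so that the gas branch continues the $\lambda$ line smoothly.

For $B<B_*$ and small negative $t$, the quartic term in Eq.~(\ref{Omega0}) can be dropped. Put the liquid at $s=-s_l$ and the gas at $s=Rs_l$, and let $C=B_*-B$. Equality of the chemical potentials and of the pressures requires
\begin{equation}
-2t(1+R)=(B+CR^2)s_l,\qquad 3t(1-R^2)=2(CR^3-B)s_l .
\end{equation}
Eliminating $t$ gives $CR^2(3+R)=B(1+3R)$, and hence
\begin{equation}
\frac{R^2(3+R)}{(1+R)^3}=\frac B{B_*}=\left(\frac a{a_*}\right)^{4/3},\qquad
s_l=\frac{3|t|}{2B}\left(1+\frac R3\right).\label{Rinf}
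\end{equation}
The ratio $R$ grows monotonically from zero at $a=0$ to infinity at $a=a_*$. The coexistence region thus leans further and further into the normal phase before a critical point appears there.

\subsection{Arbitrary $N$}

Close to $m_3$ the same effect can be computed without taking $N$ large. We consider $T\sim T_{\rm tri}$ and expand in $N\vartheta$, where
\begin{equation}
\vartheta=\frac{\sqrt{D/3}}{\lambda_T^2},\qquad (N\vartheta)^2=\frac B{3B_*}.
\end{equation}
Following Ref.~\cite{SSY}, we include the nonzero Matsubara modes through tadpoles. Contracting one pair of fields in $(\psi^\dagger\psi)^3$ gives a factor $3(N+2)$. The density $\rho$ of the zero mode then has the potential
\begin{equation}
U_0(\rho)=-\mu_{\rm eff}\rho+\frac{g_{\rm eff}}2\rho^2+\frac G6\rho^3,\qquad
g_{\rm eff}=g+(N+2)\frac{Gx_B}{\lambda_T^3}.
\end{equation}
The tricritical point is at $g_{\rm eff}=0$. For $g_{\rm eff}<0$, the states $\rho=0$ and $\rho=\rho_0=3|g_{\rm eff}|/(2G)$ coexist at tree level when $\mu_{\rm eff}=-G\rho_0^2/6$.

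At one loop, each real mode with inverse correlation length $\kappa$ adds $T\kappa^3/(12\pi)$ to the pressure. The gas has $2N$ modes with $\kappa_g^2=-2\mu_{\rm eff}$. The liquid has one massive mode, with $\kappa_l^2=4\rho U_0''$. At tree-level coexistence,
\begin{equation}
\frac{T\kappa_g}{2\pi}=\vartheta\rho_0,\qquad \kappa_l=2\kappa_g,\qquad U_0''(\rho_0)=\frac{\kappa_g^2}{\rho_0},\qquad \frac{d\kappa_l^2}{d\mu_{\rm eff}}=16 .
\end{equation}
Equating the pressures shifts $\mu_{\rm eff}$ by $(N-4)T\kappa_g^3/(6\pi\rho_0)$, which changes the liquid density by $(N-4)\vartheta\rho_0/3$. Differentiating the one-loop pressures with respect to $\mu_{\rm eff}$ adds $8\vartheta\rho_0$ to the density of the liquid and $-N\vartheta\rho_0$ to that of the gas. Altogether,
\begin{equation}
n_{\rm gas}=n_B-N\vartheta\rho_0,\qquad n_{\rm liq}=n_B+\rho_0\left(1+\frac{N+20}3\,\vartheta\right).\label{oneloop}
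\end{equation}
For large $N$ both expressions agree with the expansion of Eq.~(\ref{Rinf}) at small $R$, which was obtained by a different method.

Interactions with gradients correct $g_{\rm eff}$ by terms of order $\vartheta g$, so $\rho_0(T)$ is not fixed by $a$ and $D$ alone at this order. This uncertainty drops out of $R=N\vartheta$. For spinless atoms near $T_{\rm tri}$ we obtain
\begin{equation}
R\simeq\frac1{\sqrt3}\left[\frac{4\pi|a|}{3\zeta(\frac32)D^{1/4}}\right]^{2/3}.\label{R1}
\end{equation}
The gas branch therefore meets the $\lambda$ line at an angle. Exponentially close to $T_{\rm tri}$, Eqs.~(\ref{Rinf}) and (\ref{R1}) are modified by the logarithmic running of $G$.

\section{Estimates for Lennard-Jones liquids}

For the Lennard-Jones potential, $a\approx2.23\,(\Lambda/\Lambda_c-1)\sigma$ with $\Lambda_c\approx0.679$, and $D\approx47\sigma^4$~\cite{Mestrom,SSY}. Using $\Lambda\propto m^{-1/2}$, we find
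\begin{equation}
m_{1,2}\approx m_3\left(1+\frac{0.49}{\sqrt N}\right),\qquad m_1-m_2\approx\frac{0.31\,m_3}{N^{3/2}} .\label{LJ}
\end{equation}
The changes of topology take place at $T\approx0.42\,\epsilon/N$ and $n\sigma^3\approx0.15/\sqrt N$. For spinless atoms, Eq.~(\ref{R1}) becomes $R\approx0.42\,(|a|/\sigma)^{2/3}$.

With helium parameters, $m_3\approx1.58$~u for this potential. Setting $N=1$ in the first relation of Eq.~(\ref{LJ}) gives about $2.4$~u, which lies between the two masses at which types III and I were found in Ref.~\cite{Kora}. This extrapolation is not controlled. The formula for the width requires $s_1\ll1$, so by Eq.~(\ref{s1}) it should be used quantitatively only for $N\gg12$.

\section{Conclusion}

We have derived the four phase diagrams proposed in Ref.~\cite{SSY} for a Bose fluid with many spin states, and have expressed $m_1$ and $m_2$ through two- and three-body scattering data. The intermediate diagram is absent in mean-field theory and is created by fluctuations. It occupies a fraction of order $N^{-3/2}$ of the mass, and its distinctive features occupy a fraction of order $N^{-2}$ of the temperature. This narrowness is in qualitative accord with the difficulty of finding it in simulations.

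Whether the window stays open down to $N=1$ is not decided here. The question can be approached numerically, because spin enters the path integral only through a positive weight $N$ for each permutation cycle. Equations~(\ref{star}) and (\ref{Rinf}) indicate where such a calculation should start, and the growth of $R$ signals the approach to $m_2$ from outside the window.

\appendix

\section{An inequality for polylogarithms}
\label{app:poly}

As $\alpha\to0$, $L_{1/2}\simeq\sqrt{\pi/\alpha}$ and $L_{-1/2}\simeq\frac12\sqrt{\pi/\alpha^3}$, so Eq.~(\ref{alpha2}) gives $\alpha''\to1/(2\pi)$. As $\alpha\to\infty$, $\alpha''\simeq e^{2\alpha}$. Since $x$ decreases with $\alpha$, it remains to show that
\begin{equation}
\frac d{d\alpha}\frac{L_{-1/2}}{L_{1/2}^3}=\frac{3L_{-1/2}^2-L_{1/2}L_{-3/2}}{L_{1/2}^4}>0 .
\end{equation}
For $j\ge2$, the coefficient of $e^{-j\alpha}$ in the numerator is
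\begin{equation}
\sum_{k+l=j}\left[3\sqrt{kl}-\frac{k^2+l^2}{2\sqrt{kl}}\right]=j\sum_{k=1}^{j-1}H(k/j),\qquad
H(y)=4\sqrt{y(1-y)}-\frac1{2\sqrt{y(1-y)}} .
\end{equation}
The function $H$ is concave, being an increasing concave function of the concave quantity $\sqrt{y(1-y)}$. Its value at the midpoint of an interval is therefore at least its mean over that interval. An antiderivative of $H$ is $(2y-1)\sqrt{y(1-y)}$, so
\begin{equation}
\sum_{k=1}^{j-1}H(k/j)\ge j\int_{1/(2j)}^{1-1/(2j)}\!H(y)\,dy=\frac{(j-1)\sqrt{2j-1}}j>0 .
\end{equation}
Every coefficient is positive, which proves the inequality.

\section{Effect of the omitted interactions}
\label{app:ops}

Because the forces do not depend on spin, every vertex of the low-energy theory is a product of $j\ge2$ spin-singlet bilinears, with $d$ gradients in total. Its coefficient is fixed by the $j$-body problem. It is thus independent of $N$ and of order $\sigma^{3j+d-5}$, except that $g$ is tuned to be small. Each bilinear supplies at most one factor of $N$. Relative to $NT/\lambda_T^3$, the vertex contributes
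\begin{equation}
N^{j-1}\left(\frac\sigma{\lambda_T}\right)^{3j+d-5}\sim N^{(3-j-d)/2}.
\end{equation}
This is of order one for $G$, and also for $g$ once the factor $|a|/\sigma\sim N^{-1/2}$ is included. The largest omitted terms are of order $N^{-1/2}$. They are the four-body contact interaction ($j=4$, $d=0$), and the $s$-wave range correction and the $p$-wave interaction ($j=d=2$). The $r^{-6}$ tail gives a vertex proportional to $|\bm q|^3$. It counts as $j=2$, $d=3$, and vanishes at a uniform saddle point.

Corrections of order $N^{-1/2}$ exceed the relative width $1/N$ of the window, so we must check that they only displace it. With all vertices included, the saddle point is still an ideal gas, with a dispersion $\Delta+k^2/(2m_{\rm eff})+O(k^4)$. Its self-energy depends smoothly on the averages of the bilinears. These averages are power series in $\sqrt\Delta$. Only the density has a term of first order in $\sqrt\Delta$ at fixed $m_{\rm eff}$, and in the superfluid that term is replaced by the condensate density.

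If $s$ is measured from the corrected $\lambda$ line, it follows that $\mu(s)$ is a power series on each side of $s=0$. The two series first differ at order $\Delta\sim s^2$. The potential therefore keeps the form of Eq.~(\ref{Omega0}), with no logarithm of $s$, and its coefficients are smooth functions of $\mu$, $T$, and $a$ that are changed by $O(N^{-1/2})$.

The map from $(\mu,T,a)$ to $(h,t,B-B_*)$ has a nonzero Jacobian. The merging point thus moves by a relative amount $O(N^{-1/2})$, which is the error in Eq.~(\ref{main1}). This displacement is common to $m_1$ and $m_2$. Their difference depends on $b$ and on the Jacobian, both of which receive only relative corrections $O(N^{-1/2})$.

\section{Suppression of the remaining fluctuations}
\label{app:loops}

\emph{Short wavelengths.} Modes with nonzero Matsubara frequency or with momenta of order $1/\lambda_T$ can be integrated out, to any order in $1/N$, without infrared singularities. The result is a U($N$)-invariant three-dimensional theory whose couplings are smooth in $\mu$, $T$, and $a$, and are the same in both phases. The terms $|\psi|^2$, $|\psi|^4$, and $|\psi|^6$ determine $h$, $t$, and $B$. A change in the coefficient of $|\nabla\psi|^2$ is removed by rescaling the field. Operators of higher dimension first contribute at order $s^4$, where they give $c$ with small relative corrections.

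\emph{Higher loops.} In dimensional regularization, the term with $\ell$ loops of $n$ and $\Sigma$ in the three-dimensional theory is $N^{-\ell}$ times a homogeneous function of degree three in $s$ and $t$, up to logarithms. Operators of higher dimension raise the degree. The leading terms omitted from Eq.~(\ref{Omega}) are therefore of order
\begin{equation}
\frac{s^3\ln^2s}{N^2},\qquad \frac{ts^2\ln s}N,\qquad \frac{s^4\ln s}N,\qquad s^5 .
\end{equation}
For $s\sim N^{-1}$ and $t\sim N^{-2}$, each is smaller than the terms kept by a factor $1/N$, up to logarithms. Very near the $\lambda$ line, where $|s|\lesssim t$ with $t>0$, the positive quartic coupling dominates and the transition is the usual continuous O($2N$) one. In the pairing and spin channels the bubble has no factor of $N$, so these channels remain weakly coupled.

\emph{The soft density mode.} At $p\ll s$ the argument of the logarithm in Eq.~(\ref{ring}) is approximately $2\pi\Omega_0''/s+p^2/(12s^2)$. In the window the first term is $O(\ln N/N)$, and it can be negative. We therefore exclude momenta $p<sN^{-1/3}$ from the ring sum. This changes $\Omega_1$ by $O(s^3\ln N/N^2)$, which is negligible. The excluded modes are governed by the action
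\begin{equation}
S=N\int\!\frac{d^3r}{\lambda_T^3}\left[\frac{\lambda_T^2(\nabla s)^2}{48\pi s}+\Omega(s)\right],
\end{equation}
whose gradient term follows from the same expansion and agrees with Ref.~\cite{Omid}. For $s\sim N^{-1}$ we have $\Omega\sim N^{-4}$ and $\Omega''\sim N^{-2}$, so the correlation length is $\xi\sim\lambda_T(s\Omega'')^{-1/2}\sim N^{3/2}\lambda_T$. The action of one correlation volume is then $N\Omega(\xi/\lambda_T)^3\sim N^{3/2}\gg1$. By the Ginzburg criterion it is enough to minimize $\Omega$, except in an Ising critical region that shrinks to a point in the $(\hat t,\hat h)$ plane as $N\to\infty$. The limiting values (\ref{g1}) and (\ref{g2}) are unaffected.

\end{document}
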